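\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tw}{\operatorname{tw}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Resampling and Ramsey numbers of sparse $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooley, Fountoulakis, K\"uhn and Osthus~\cite{CFKO} showed that $k$-uniform
hypergraphs of bounded maximum degree have linear Ramsey numbers. Shorter proofs
were found by Conlon, Fox and Sudakov~\cite{CFS} and by Dragani\'c and
Sudakov~\cite{DS}. Here we give a simpler one. We collapse the hypergraph onto a
random monochromatic clique of bounded order, and then make this map injective by
resampling it on one independent set at a time. The proof uses only Ramsey's
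theorem, K\H{o}nig's edge-colouring theorem and Markov's inequality.
\end{abstract}
\maketitle

\noindent
{\footnotesize keywords: hypergraphs; Ramsey numbers; embedding problems; random homomorphisms}

\section{Introduction}\label{sec:intro}

Let $\Hy$ be a $k$-uniform hypergraph and let $|\Hy|$ be its number of vertices.
Its \emph{Ramsey number} $R(\Hy)$ is the least $m$ for which no red/blue colouring
of the complete $k$-uniform hypergraph $K_m^{(k)}$ avoids a monochromatic copy
of~$\Hy$. This number is finite by Ramsey's theorem~\cite{Ramsey}. Erd\H{o}s and
Rado~\cite{ER} showed that $R(\Hy)\le \tw_k(c_k|\Hy|)$, where $\tw_1(x):=x$ and
$\tw_{i+1}(x):=2^{\tw_i(x)}$.

Much more is true if $\Hy$ has bounded \emph{maximum degree}, that is, if each
vertex lies in a bounded number of hyperedges. For graphs, Chv\'atal, R\"odl,
Szemer\'edi and Trotter~\cite{CRST} obtained a linear bound. We give a new proof
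of its extension to hypergraphs, which is due to Cooley, Fountoulakis, K\"uhn and
Osthus~\cite{CFKO}.

\begin{theorem}\label{thm:ramsey}
Given $\Delta,k\in\mathbb{N}$, there is a constant $C=C(\Delta,k)$ such that
$R(\Hy)\le C|\Hy|$ for every $k$-uniform hypergraph $\Hy$ whose maximum degree is
at most~$\Delta$.
\end{theorem}

Kostochka and R\"odl~\cite{KR} had earlier proved the bound $|\Hy|^{1+o(1)}$, and
the case $k=3$ was settled in~\cite{CFKO3,NORS}. The proofs
in~\cite{CFKO3,CFKO,NORS}, as well as an independent proof of
Theorem~\ref{thm:ramsey} by Ishigami~\cite{Ish}, rest on hypergraph regularity.
Conlon, Fox and Sudakov~\cite{CFS} replaced regularity by iterated dependent random
choice. The simplest previous proof that we know of is a recent one of Dragani\'c
and Sudakov~\cite{DS}, who give the details for $k\le 3$ and indicate the extension
to larger~$k$. They let a single clique guide the embedding, and they decide
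adaptively which vertices to embed in each round.

Both~\cite{CFS} and~\cite{DS} embed $\Hy$ greedily, and both have to ensure that
every vertex has linearly many possible images when it is embedded. So they fix a
threshold, use it to declare certain tuples of vertices bad, and arrange that bad
tuples are rare. They then look ahead at each step, so that no partly embedded
neighbourhood acquires too many bad completions. Our proof needs none of these
steps. We start with a random homomorphism defined on all of~$\Hy$ and apply one
lemma (Lemma~\ref{lem:resample}) a bounded number of times, until the homomorphism
is injective. There is no hierarchy of constants, and the argument is the same for
every~$k$. The resulting constant $C$ is larger than those in~\cite{CFS,DS}, but
for $k\ge4$ a short additional argument recovers their bound $\tw_k(O_k(\Delta))$.

Several ingredients come from earlier work. The passage to a colour with many
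cliques is due to Kostochka and R\"odl~\cite{KR}. The principle that a set of
possible images is rarely small, because it contains a vertex which was chosen at
random, underlies dependent random choice. It is applied to the vertices of a single
clique in~\cite{DS}, which is the work closest to ours, and by Chen and
Lin~\cite{CL}. The idea of controlling the reciprocals of the sizes of these sets on
average appears in Lee's proof of the Burr--Erd\H{o}s conjecture~\cite{Lee}
(see~\cite{FSSTZ} for hypergraphs). Our notion of spread is a local form of the
vertex-spread of~\cite{PSSS}, and our resampling step is a coupled form of the
heat-bath update in Glauber dynamics. What appears to be new is to start from a
collapsed homomorphism which is already locally spread, and to separate its
vertices in a way that keeps it so.

Section~\ref{sec:overview} outlines the argument and states our embedding theorem
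(Theorem~\ref{thm:embed}). The resampling lemma is introduced in
Section~\ref{sec:tools}. From it we deduce Theorem~\ref{thm:embed} in
Section~\ref{sec:embed} and then Theorem~\ref{thm:ramsey} in
Section~\ref{sec:ramsey}. The lemma itself is proved in Section~\ref{sec:resample}.
Section~\ref{sec:constant}, which is not needed for Theorem~\ref{thm:ramsey},
improves the constant.

\section{Outline of the proof and statement of the embedding theorem}\label{sec:overview}

\subsection{Outline of the proof of Theorem~\ref{thm:ramsey}}
Split $V(\Hy)$ into a bounded number of classes so that vertices in the same class
are far apart. By Ramsey's theorem one of the colours contains many cliques. Choose
such a clique at random and send each class to one of its vertices. This
homomorphism is far from injective. However, a ball of small radius in $\Hy$ meets
each class at most once, so on such a ball the homomorphism resembles a uniformly
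random map. We will call this property being spread.

Now take an independent set $I$. Each $x\in I$ has a set of candidates to which it
could be moved without destroying a hyperedge. The current image of $x$ is one of
them, so the spread property implies that the set is seldom small. This allows us to
move each $x\in I$ to a uniformly random candidate in such a way that no two of them
collide. Exchanging a candidate for a uniformly random one preserves the uniform
distribution. So the new homomorphism is still spread, on balls whose radius is
smaller by one, and we can proceed to the next independent set.

\subsection{Notation and the embedding theorem}
Two distinct vertices of $\Hy$ are \emph{neighbours} if some hyperedge contains
both, and $N(x)$ denotes the set of neighbours of~$x$. \emph{Distances} and
\emph{independent sets} refer to the graph formed by the pairs of neighbours. Thus a
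hyperedge has at most one vertex in any independent set. A partition of $V(\Hy)$
into (possibly empty) classes $X_1,\dots,X_\ell$ is \emph{$p$-scattered} if
\begin{itemize}
\item[(S1)] $V(\Hy)$ has a partition into $p$ independent sets $I_1,\dots,I_p$, each
of which is a union of classes;
\item[(S2)] distinct vertices in the same class have distance greater than $2p$.
\end{itemize}

Let $V_1,\dots,V_\ell$ be disjoint sets of $n$ vertices each in a $k$-uniform
hypergraph~$\G$. By a \emph{map} on a set $D\subseteq V(\Hy)$ we always mean one
which sends $D\cap X_j$ into $V_j$ for every~$j$. So there are exactly $n^{|D|}$
maps on~$D$. A \emph{homomorphism} is a map on $V(\Hy)$ which sends hyperedges
of~$\Hy$ to hyperedges of~$\G$. For a \emph{transversal}
$t=(t_1,\dots,t_\ell)\in V_1\times\dots\times V_\ell$, let $f_t$ be the map which
sends all of $X_j$ to $t_j$, for every~$j$.

\begin{theorem}[Embedding theorem]\label{thm:embed}
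Let $\Hy$ and $\G$ be $k$-uniform hypergraphs. Let $X_1,\dots,X_\ell$ be a
$p$-scattered partition of $V(\Hy)$, and let $V_1,\dots,V_\ell\subseteq V(\G)$ be
disjoint sets of size~$n$. If $f_t$ is a homomorphism for more than
$|\Hy|n^{\ell-1}$ transversals~$t$, then there is a copy of $\Hy$ in~$\G$.
\end{theorem}

\section{Further definitions and tools}\label{sec:tools}

We work in the setting of Theorem~\ref{thm:embed} and fix $I_1,\dots,I_p$ as
in~(S1). A \emph{random homomorphism} $\phi$ is a random variable which either
\emph{fails}, or \emph{succeeds} and takes a homomorphism as its value. An event
which refers to values of $\phi$ is understood to include that $\phi$ succeeds.

A set $D\subseteq V(\Hy)$ is \emph{$r$-local} if there is a vertex of $\Hy$ within
distance~$r$ of every vertex of~$D$. By~(S2),
\begin{equation}\label{eq:rainbow}
\text{for $r\le p$, an $r$-local set meets each class $X_j$ at most once.}
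\end{equation}
We say that $\phi$ is \emph{$r$-spread} if
\[
\Prob(\phi|_D=\psi)\le n^{-|D|}
\]
for every $r$-local set $D$ and every map $\psi$ on~$D$.

\begin{lemma}[Resampling lemma]\label{lem:resample}
Let $1\le r\le p$, let $I$ be one of $I_1,\dots,I_p$, and let $\phi$ be an
$r$-spread random homomorphism. Then there is a random homomorphism $\phi'$, coupled
with $\phi$, such that
\begin{itemize}
\item[(i)] whenever $\phi'$ succeeds, $\phi$ succeeds too, $\phi'$ agrees with
$\phi$ outside~$I$, and $\phi'$ is injective on each class $X_j\subseteq I$;
\item[(ii)] $\Prob(\phi'\text{ succeeds})\ge\Prob(\phi\text{ succeeds})-|I|/n$;
\item[(iii)] $\phi'$ is $(r-1)$-spread.
\end{itemize}
\end{lemma}

To avoid collisions when resampling, we will use the following special case of the
Birkhoff--von Neumann theorem. We derive it from K\H{o}nig's theorem~\cite{Konig}
that the edges of a bipartite multigraph of maximum degree at most $M$ can be
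partitioned into $M$ matchings.

\begin{lemma}[Distinct representatives]\label{lem:sdr}
Let $(A_x)_{x\in X}$ be a finite family of non-empty finite sets with
$\sum_{x\in X}1/|A_x|\le1$. Then there are random variables $(v_x)_{x\in X}$ which
are always pairwise distinct and such that each $v_x$ is uniformly distributed
on~$A_x$.
\end{lemma}

\begin{proof}
Let $M:=\prod_x|A_x|$. Form a bipartite multigraph by joining each $x\in X$ to each
$v\in A_x$ by $M/|A_x|$ edges. Every $x$ has degree exactly $M$ and every $v$ has
degree at most~$M$. So the edges split into $M$ matchings, each of which covers~$X$.
Choose one of them uniformly at random and let $v_x$ be the partner of~$x$.
\end{proof}

\section{Proof of the embedding theorem (Theorem~\ref{thm:embed})}\label{sec:embed}

Choose a transversal $t$ uniformly at random. Let $\phi_0:=f_t$ if this is a
homomorphism, and let $\phi_0$ fail otherwise. By assumption, $\phi_0$ succeeds with
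probability greater than $|\Hy|/n$. Since $t_1,\dots,t_\ell$ are independent and
uniform, \eqref{eq:rainbow} shows that $\phi_0$ is $p$-spread.

For $i=1,\dots,p$ in turn, apply Lemma~\ref{lem:resample} to $\phi_{i-1}$ and $I_i$
to obtain a $(p-i)$-spread random homomorphism~$\phi_i$. By~(ii),
\[
\Prob(\phi_p\text{ succeeds})>\frac{|\Hy|}{n}-\sum_{i=1}^p\frac{|I_i|}{n}=0.
\]
If $\phi_p$ succeeds, then by~(i) it is injective on every class. Different classes
are sent to disjoint sets, so $\phi_p$ is an injective homomorphism. \qed

\section{Proof of Theorem~\ref{thm:ramsey}}\label{sec:ramsey}

Put
\[
p:=(k-1)\Delta+1,\qquad s:=p^{2p},\qquad \ell:=ps,\qquad a:=R(K_\ell^{(k)}).
\]
Each vertex of $\Hy$ has fewer than $p$ neighbours, so we can greedily partition
$V(\Hy)$ into independent sets $I_1,\dots,I_p$. Moreover, each vertex has fewer than
$s$ other vertices within distance~$2p$. So we can greedily split each $I_i$ into
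$s$ classes satisfying~(S2). This gives a $p$-scattered partition
$X_1,\dots,X_\ell$.

Let $n:=3\binom{a}{\ell}|\Hy|$ and consider a red/blue colouring of $K_{an}^{(k)}$.
Split its vertices into $a$ sets of size $n$, and pick one vertex from each set,
uniformly and independently. Some $\ell$ of these $a$ vertices always span a
monochromatic clique. Hence there are a colour, say red, and $\ell$ of the sets, say
$V_1,\dots,V_\ell$, such that a random transversal $t$ of $V_1,\dots,V_\ell$ spans a
red clique with probability at least
\[
\frac{1}{2\binom{a}{\ell}}>\frac{|\Hy|}{n}.
\]
Every hyperedge of $\Hy$ meets $k$ different classes, so for each such $t$ the map
$f_t$ is a homomorphism into the red hypergraph. Theorem~\ref{thm:embed} now yields
a red copy of~$\Hy$. Thus we may take $C:=3a\binom{a}{\ell}$. \qed

\medskip

The same proof works for $q$ colours if we let $a$ be the $q$-colour Ramsey number
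of $K_\ell^{(k)}$ and take $n:=(q+1)\binom{a}{\ell}|\Hy|$.

\section{Proof of the resampling lemma (Lemma~\ref{lem:resample})}\label{sec:resample}

Given $x\in X_j$ and a map $\psi$ whose domain contains $N(x)$, define the set of
\emph{candidates} for $x$ by
\[
A_x(\psi):=\{v\in V_j:\ \psi(e\setminus\{x\})\cup\{v\}\in E(\G)
\text{ for all $e\in E(\Hy)$ containing $x$}\}.
\]
This set depends only on $\psi|_{N(x)}$. If $\psi$ is a homomorphism, then
$\psi(x)\in A_x(\psi)$.

Let $Z:=\sum_{x\in I}1/|A_x(\phi)|$ if $\phi$ succeeds, and $Z:=0$ otherwise. We let
$\phi'$ fail if $\phi$ fails or if $Z>1$. In the remaining case we condition on the
value of~$\phi$. Independently for each class $X_j\subseteq I$, we use
Lemma~\ref{lem:sdr} to choose distinct vertices $\phi'(x)$ for $x\in X_j$, with
$\phi'(x)$ uniformly distributed on $A_x(\phi)$. Outside $I$ we set $\phi':=\phi$.
Each hyperedge has at most one vertex in~$I$, and this vertex is moved to one of its
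candidates. So $\phi'$ is a homomorphism and (i) holds.

To prove (ii), note that $N(x)\cup\{x\}$ is $r$-local for every $x$. Thus, with
$\psi$ running over the $n^{|N(x)|}$ maps on $N(x)$,
\[
\mathbb{E}(Z)=\sum_{x\in I}\sum_{\psi}\sum_{v\in A_x(\psi)}
\frac{\Prob\big(\phi|_{N(x)}=\psi,\ \phi(x)=v\big)}{|A_x(\psi)|}
\le\sum_{x\in I}\sum_{\psi}n^{-|N(x)|-1}=\frac{|I|}{n}.
\]
Markov's inequality gives $\Prob(Z>1)\le |I|/n$, which is~(ii).

To prove (iii), let $D$ be $(r-1)$-local. Put $Y:=D\cap I$ and
$D^+:=D\cup\bigcup_{y\in Y}N(y)$. Then $D^+$ is $r$-local. As $I$ is independent,
$D^+\setminus Y$ is disjoint from $I$ and contains $N(y)$ for all $y\in Y$. Fix a
map $\psi$ on~$D^+$. If $\phi'|_{D^+}=\psi$, then $\phi$ agrees with $\psi$ on
$D^+\setminus Y$. Call the latter event~$B$. When $B$ occurs,
\[
\phi(y)\in A_y(\phi)=A_y(\psi)\qquad\text{for all }y\in Y.
\]
So $B$ leaves at most $Q:=\prod_{y\in Y}|A_y(\psi)|$ possibilities for
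$\phi|_{D^+}$. Since $\phi$ is $r$-spread, $\Prob(B)\le Qn^{-|D^+|}$. On the other
hand, by~\eqref{eq:rainbow} the vertices of $Y$ lie in different classes, so their
new images are chosen independently. Hence, given any value of $\phi$ for which $B$
occurs, $\phi'$ agrees with $\psi$ on $Y$ with probability at most~$1/Q$. (If $Q=0$,
then $B$ never occurs.) Altogether,
\[
\Prob(\phi'|_{D^+}=\psi)\le n^{-|D^+|}.
\]
Summing this over the $n^{|D^+|-|D|}$ maps $\psi$ which extend a given map on $D$,
we obtain~(iii). \qed

\medskip

The proof of Theorem~\ref{thm:ramsey} is now complete.

\section{Improving the constant in Theorem~\ref{thm:ramsey}}\label{sec:constant}

In Section~\ref{sec:ramsey} we asked the transversal $t$ to span a clique, but a
complete $p$-partite hypergraph is enough. These can be found by a standard
convexity argument, which goes back to Erd\H{o}s~\cite{Erdos}.

\begin{proposition}\label{prop:constant}
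Let $p$, $s$ and $\ell$ be as in Section~\ref{sec:ramsey}. Put $b:=R(K_p^{(k)})$ and
$\eps:=1/\big(2\binom{b}{p}\big)$. Then Theorem~\ref{thm:ramsey} holds with
$C=2bs\ell\eps^{-s^p}$.
\end{proposition}

\begin{proof}
Let $n:=2\ell\eps^{-s^p}|\Hy|$, so that $C|\Hy|=bsn$, and consider a red/blue
colouring of $K_{bsn}^{(k)}$. Arguing as in Section~\ref{sec:ramsey} with $b$ sets
of size $sn$, we find a colour, say red, and disjoint sets $U_1,\dots,U_p$ of size
$sn$ such that a random transversal of these sets spans a red clique with
probability at least~$\eps$.

For $0\le i\le p$, pick $s$ vertices from each of $U_1,\dots,U_i$ and one from each
of $U_{i+1},\dots,U_p$, uniformly and independently. Let $F_i$ be the event that
every transversal of $U_1,\dots,U_p$ consisting of picked vertices spans a red
clique. Conditioning on the vertices picked outside $U_i$ and using Jensen's
inequality, we get $\Prob(F_i)\ge\Prob(F_{i-1})^s$ for $i\ge1$. Hence
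$\Prob(F_p)\ge\eps^{s^p}$. For $i=p$, the probability that two of the $\ell$ picked
vertices coincide is at most $p\binom{s}{2}/(sn)<\ell/n$. So if we condition on
these vertices being distinct, then $F_p$ has probability greater than
$\eps^{s^p}-\ell/n\ge|\Hy|/n$.

This conditional distribution is also obtained by splitting each $U_i$ uniformly at
random into $s$ labelled sets of size $n$, and then choosing a random transversal
$t$ of the resulting $\ell$ sets. Fix a splitting for which $F_p$ has probability
greater than $|\Hy|/n$. Partition $V(\Hy)$ as in Section~\ref{sec:ramsey}, and
assign the $s$ parts of $U_i$ to the $s$ classes in~$I_i$. Every hyperedge of $\Hy$
meets $k$ different sets $I_i$, so $f_t$ is a homomorphism into the red hypergraph
whenever $F_p$ occurs. Theorem~\ref{thm:embed} gives a red copy of~$\Hy$.
\end{proof}

Since $s^p=p^{2p^2}$, for $k\ge3$ this constant satisfies
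$\log\log C\le\log\log b+O(p^2\log p)$. By~\cite{ER} we have $b\le\tw_k(c_kp)$. For
$k\ge4$ it follows that $C\le\tw_k(O_k(\Delta))$, as in~\cite{CFS,DS}. For $k=3$ we
only obtain $\tw_3(O(\Delta^2\log\Delta))$, whereas~\cite{DS} gives
$\tw_3(O(\Delta))$.

\end{document}
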